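# Traffic jams and high-energy events in interacting Anderson insulators driven far from equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strongly driven hopping films in liquid helium show conductance spikes, which Orlyanchik and Ovadyahu attributed to energy bursts from electronic traffic jams. Their threshold and rate law were heuristic. Here the burst rate is derived from the many-body master equation. We consider a directed single-lane branch at voltage $V$, of any length, with arbitrary disorder and Coulomb repulsion of any strength. On a bond with rate prefactor $w$, hops that release heat $E$ or more occur at a rate of at most $w\exp[-(E-eV)/k_BT]$, where $T$ is the lattice temperature. The bound is sharp, and it also holds for networks of any geometry with on-site interactions. At a bottleneck the rate is found exactly, and its disorder average has the same Arrhenius factor. The onset is therefore set by the burst energy, with only a logarithmic dependence on the attempt frequency. A single-lane jam cannot concentrate the energy supplied to several electrons into one hop. We show that Coulomb coupling to a pocket outside the current path can do so, by an arbitrarily large factor.

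## I - Introduction

Deep in the hopping regime, current flows through a sparse network of branches, each limited by a bottleneck. Rare events in a few branches may then be visible in a macroscopic sample. A striking case was reported by Orlyanchik and Ovadyahu (OO) [1]. Above a threshold current, insulating indium-oxide films in normal liquid helium develop downward spikes in their conductance. The threshold current density $J_C$ varies inversely with the sheet resistance $R_\square$, and a few percent more current multiplies the spike frequency $\omega$ by a hundred.

OO ascribed each spike to a helium cavity nucleated by a burst of energy. They ascribed the burst to a jam, in which an electron is driven against another that has not yet crossed a bottleneck. Their model is summarized by

$$J_C\approx\frac{V_c}{L_CR_\square},\qquad V_c\approx\frac{2\pi\hbar\omega_0}{e},\qquad \omega=\omega_0\exp\left[-\frac{e(V_c-V)}{k_BT^*}\right].\tag{1}$$

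Here $L_C$ is the mesh size of the network, $V$ the voltage per mesh, and $\omega_0$ the attempt frequency. The last relation was postulated, with an effective temperature $T^*$ read from the resistance. Later work on noise in these films dealt with coupled fluctuators [2], and we know of no derivation of the jam rate.

The difficulty is that $eV$ is about $70k_BT$, and the steady state of a driven interacting system is unknown. The closest general result is the cycle bound of stochastic thermodynamics [3,4]. In the present setting it states that the steady-state flux of a transition exceeds that of its reverse by at most $\exp(meV/k_BT)$. The integer $m$ is the largest number of electrons transferred along a self-avoiding loop of many-body states containing the transition.

This number grows with the size of the system. In a chain of $N$ sites one may fill the left half, move these electrons to the right half, and drain them, which is a self-avoiding loop with $m=\lfloor N/2\rfloor$. The cycle bound thus leaves room for a jam to collect the energy of many electrons and release it at once.

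In this paper we show that $m$ can be replaced by 1, whatever the length of the branch and the strength of the repulsion. The proof combines three established ideas:

- the no-passing rule for driven elastic systems [5];
- the coupling of attractive particle systems [6];
- the fact, used in equilibrium mixing theory [7], that a monotone reversible dynamics preserves the monotonicity of a distribution divided by its Gibbs weight.

The new step is to apply the last of these to the driven system, after unwinding it by counting the transferred charge.

The model is described in section II. The results are stated in section III and proved in section IV. Section V gives a mechanism that escapes the bound, and section VI compares the results with equation 1 and with the data of OO.

## II - Model description and methods

We consider $N$ localized sites between a source S and a drain D, with chemical potentials $0$ and $-eV$, where $V>0$. In a film these reservoirs represent the nodes at the two ends of a branch. The reservoirs and the phonons are at temperature $T$, and $\beta=1/k_BT$. Charges outside the system are frozen and only shift its levels.

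A state $s=(n,n_D)$ consists of the occupations $n=(n_1,\dots,n_N)$ and the net number $n_D$ of electrons delivered to the drain. Its energy is

$$G(s)=H(n)-eVn_D .$$

A hop $s\to s'$ of one electron from $i$ to $j$ releases the heat $q=G(s)-G(s')$. Its rate is $w_{ij}\gamma(q)$, where $w_{ij}=w_{ji}$ and

$$0<\gamma\le1,\qquad \gamma\ \text{is nondecreasing},\qquad \gamma(-q)=e^{-\beta q}\gamma(q).\tag{2}$$

The function $\gamma$ may differ from bond to bond. These conditions cover the Miller-Abrahams rates [8], for which $w_{ij}=\omega_0e^{-r_{ij}/\xi}$ and $\gamma=\min(1,e^{\beta q})$. They also cover the Fermi function for hops to and from a reservoir. Two kinds of system are treated.

*Single lane.* The sites form a chain with $n_i\in\{0,1\}$. Bond $x$, with prefactor $w_x>0$, joins $x$ and $x+1$. Here $x=0,\dots,N$, and the labels $0$ and $N+1$ stand for S and D. The energy is

$$H=\sum_i\epsilon_in_i+\sum_{i<j}U_{ij}n_in_j ,$$

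with arbitrary levels $\epsilon_i$ and with $U_{ij}\ge0$. We set $U_{ij}=0$ if either label is a reservoir, and require

$$K_{xy}\equiv U_{x,y+1}+U_{x+1,y}-U_{xy}-U_{x+1,y+1}\ge0\qquad\text{for }|x-y|\ge2.\tag{3}$$

This says that a forward hop on one bond never hinders a forward hop on another.

Repulsion between neighbors alone, which is the jam pictured by OO, satisfies equation 3 for any shape of the branch. So does the full interaction $U_{ij}=e^2/\kappa r_{ij}$, provided all bonds between sites point within $27^\circ$ of a common direction. Indeed, for two interior bonds with unit tangents $\mathbf t,\mathbf t'$,

$$K_{xy}=\frac{e^2}{\kappa}\int_x dl\int_y dl'\,\frac{3\cos\alpha\cos\alpha'-\mathbf t\cdot\mathbf t'}{\rho^3}.$$

Here $\rho$ is the length of the chord joining the integration points, and $\alpha,\alpha'$ are its angles with the tangents. The chord lies in the same cone as the bonds, so $\alpha,\alpha'\le54^\circ$. The numerator is at least $2\cos\alpha\cos\alpha'-\sin\alpha\sin\alpha'$, which is positive because $\tan^254^\circ<2$. For a contact bond, equation 3 follows because the distance from an end site increases along the branch.

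*On-site network.* The sites and the reservoirs form any connected graph, with hops of any range. Each site holds a bounded number of electrons. Its $l$-th electron costs $\epsilon_i(l)$, which is nondecreasing in $l$, and there is no interaction between sites. This includes Pauli exclusion, Hubbard repulsion and the charging energy of grains.

Since these systems relax slowly, we do not restrict attention to the steady state. The distribution $p(n)$ may also be the one reached at any time after the bias is switched on in an equilibrated sample. Switching lowers the levels of site $i$ by $e\varphi_i$, a shift that is included in $H$. We assume that $\varphi_S=0\le\varphi_i\le V=\varphi_D$, and that $\varphi$ is nondecreasing along a single lane. The steady state does not depend on the initial condition, so it needs no such assumption.

The flux of a transition is $F(s\to s')=p(n)w_{ij}\gamma(q)$. A *burst* is a hop with $q\ge E$, for a given $E>0$. The mean rate of bursts from $i$ to $j$ is denoted by $\omega_{ij}(E)$, or by $\omega_x(E)$ for forward hops on bond $x$ of a single lane.

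## III - The basic features of the jams

The first result does not depend on the size of the system, its disorder or its interaction strength.

**Theorem 1.** *In a single lane or an on-site network, every transition obeys*

$$F(s\to s')\le e^{\beta eV}F(s'\to s),\tag{4}$$

*and on every bond*

$$\omega_{ij}(E)\le w_{ij}\exp\left[-\frac{E-eV}{k_BT}\right].\tag{5}$$

*In a single lane, fix also any rearrangement in which a net number $d_x$ of electrons cross bond $x$, and let $m=\max_xd_x$. The probability that this rearrangement is possible and would release heat $E$ or more is at most $e^{-\beta(E-meV)}$.*

The last statement covers the collapse of a whole jam. If a queue of any length advances by one site, then $m=1$, and a release above $eV$ is still thermally activated.

To find the rate itself, cut bond $x$ of a single lane. The left part then equilibrates with the source and the right part with the drain, while the two parts still interact. The distribution of this fully developed jam is

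$$\nu_x(n)\propto\exp\Big[-\beta\Big(H(n)+eV\sum_{i>x}n_i\Big)\Big].$$

Let $\omega_x^{\rm cut}(E)$ be the burst rate on bond $x$ evaluated with $\nu_x$ in place of $p$. Let $P_t$ be the propagator of the cut branch. Its relaxation time, defined through the separation distance [9], is

$$\tau_x=\int_0^\infty\sigma(t)\,dt,\qquad\sigma(t)=\max_{n,n'}\left[1-\frac{P_t(n,n')}{\nu_x(n')}\right].$$

This time is finite and does not depend on $w_x$.

**Theorem 2.** *For every bond of a single lane and every $E$,*

$$(1-w_x\tau_x)\,\omega_x^{\rm cut}(E)\le\omega_x(E)\le\omega_x^{\rm cut}(E),\tag{6}$$

*where the lower bound refers to the steady state.*

At a true bottleneck, $w_x\tau_x\ll1$, the burst rate is thus an equilibrium average. The relative error is small uniformly in $E$, even for exponentially rare bursts.

This also shows that equation 5 cannot be improved. Take Miller-Abrahams rates on an interior bottleneck, with $\epsilon_x-\epsilon_{x+1}=E$, $\epsilon_x\gg k_BT$ and $-eV-\epsilon_{x+1}\gg k_BT$. Put all other levels high enough to be empty. Then $\nu_x$ is concentrated on the state with one electron, at $x+1$. The state with this electron at $x$ has relative weight $e^{-\beta(E-eV)}$, so equation 5 is asymptotically an equality.

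The Arrhenius factor does not rely on such tuning. Let $\Phi$ be the larger of the two sums $\sum_{j\ne x,x+1}U_{ij}$ for $i=x$ and $i=x+1$.

**Theorem 3.** *Consider an interior bond with Miller-Abrahams rates, in the steady state and in the limit $w_x\tau_x\to0$. Average over independent levels $\epsilon_x,\epsilon_{x+1}$, each uniform with probability density $g$, in the wide-band limit. If $\delta\equiv e^{-\beta(E-eV-2\Phi)}\le1/2$, then*

$$\overline{\omega_x(E)}=w_xg^2k_BT\,(E-eV+U^*)\exp\left[-\frac{E-eV}{k_BT}\right][1+O(\delta)],\tag{7}$$

*where $|U^*-U_{x,x+1}-k_BT|\le2\Phi$ and the constant in $O(\delta)$ is absolute.*

For a bottleneck pair attached directly to the reservoirs, $\Phi=0$. The prefactor then contains the Coulomb enhancement of the pair density known from ac hopping conduction [10]. Repulsion makes more bottlenecks eligible for a burst, but it leaves the exponent unchanged.

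## IV - Some consequences of the no-passing rule

*Unwinding the drive.* Define

$$u_t(s)=p_t(n)\,e^{\beta G(s)} .$$

By equation 2, the rates satisfy $W(s'\to s)=W(s\to s')\,e^{\beta[G(s')-G(s)]}$. Hence

$$\frac{F(s\to s')}{F(s'\to s)}=\frac{u_t(s)}{u_t(s')},\qquad u_t(n,n_D+1)=e^{-\beta eV}u_t(n,n_D).\tag{8}$$

Multiplying the master equation by $e^{\beta G(s)}$ gives

$$\partial_tu_t(s)=\sum_{s'}W(s\to s')\,[u_t(s')-u_t(s)] .$$

This is the backward equation of the hopping process $s_t$. By the second relation in equation 8 it is a finite linear system, and its unique solution is

$$u_t(s)=\mathbb E\,[u_0(s_t)\mid s_0=s].\tag{9}$$

The expectation is finite because the total hopping rate is bounded and each hop changes $u_0$ by a bounded factor. The initial state is the zero-field Gibbs state, so

$$u_0(s)\propto\exp\Big[-\beta e\Big(\sum_i\varphi_in_i+Vn_D\Big)\Big].\tag{10}$$

The inequalities derived below for finite $t$ pass to the steady state as $t\to\infty$.

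*Ordering in a single lane.* Introduce the heights

$$h_x=n_D+\sum_{i>x}n_i,\qquad x=0,\dots,N,$$

so that $n_i=h_{i-1}-h_i$. A forward hop on bond $x$ raises $h_x$ by one and leaves the other heights unchanged. It releases

$$q_x=\epsilon_x-\epsilon_{x+1}+\psi_x,\qquad\psi_x=\sum_{j\ne x,x+1}(U_{xj}-U_{x+1,j})\,n_j,\tag{11}$$

where $\epsilon_0=0$ and $\epsilon_{N+1}=-eV$. The backward hop releases $-q_x$.

Take two states with $h\le h'$ in every component, and a bond with $h_x=h'_x$. Then $n_x\le n'_x$ and $n_{x+1}\ge n'_{x+1}$, whenever these labels are sites. So a forward hop that is possible in $h$ is possible in $h'$, and a backward hop that is possible in $h'$ is possible in $h$.

In either case the two states have the same occupations at $x$ and $x+1$, so their heights agree at $x\pm1$ as well. Summation by parts in equation 11 then gives

$$q_x(h')-q_x(h)=\sum_{|y-x|\ge2}K_{xy}\,(h'_y-h_y)\ge0.\tag{12}$$

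Since $\gamma$ is nondecreasing, the forward rate is at least as large in $h'$, and the backward rate is at least as large in $h$.

Now run two copies of the process from $h\le h'$. On bonds where the heights differ, let the copies hop independently. Where the heights agree, let them hop together at the smaller of their two rates, and give the excess rate to the faster copy alone. Each copy has the correct dynamics, and no hop can violate $h\le h'$.

Equation 10 can be written as $u_0\propto\exp[-\beta e\sum_x(\varphi_{x+1}-\varphi_x)h_x]$, which is nonincreasing in every height. Equation 9 therefore yields

$$h\le h'\quad\Longrightarrow\quad u_t(h)\ge u_t(h').\tag{13}$$

*One extra electron in an on-site network.* Let $s+\ell$ be the state $s$ with one more electron taken from the source and placed at $\ell$. The label $\ell$ may be a site or a reservoir, with $s+\mathrm S=s$. Run two copies, from $s$ and from $s+\ell$.

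If $\ell$ is a reservoir, all rates agree and the copies can move together. If $\ell$ is a site, only the hops involving $\ell$ have different rates. By the monotonicity of $\epsilon_\ell(l)$ and $\gamma$, the copy with the extra electron is at least as fast on hops out of $\ell$, and at most as fast on hops into $\ell$.

Couple the copies as before. An unshared hop is either $\ell\to j$ in the copy with the extra electron, or $j\to\ell$ in the other copy. Both simply move the extra electron to $j$. The pair thus always has the form $(s_t,\,s_t+\ell_t)$.

By equation 10, the ratio of the values of $u_0$ on such a pair is $e^{-\beta e\varphi_{\ell_t}}$, which lies between $e^{-\beta eV}$ and 1. Equation 9 then gives

$$e^{-\beta eV}u_t(s)\le u_t(s+\ell)\le u_t(s).\tag{14}$$

For the steady state of symmetric exclusion, with all levels equal, equation 14 also follows from a known mixture representation [11].

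*Proof of Theorem 1.* In a network, the two states connected by a hop $i\to j$ can be written as $s+i$ and $s+j$. Equation 4 follows from equations 8 and 14.

In a single lane, let $d$ be any rearrangement and $m=\max_xd_x$. Raising all heights by one is the same as raising $n_D$ by one. Equations 8 and 13 therefore give

$$u_t(h+d)\ge u_t(h+m\mathbf 1)=e^{-\beta meV}u_t(h).\tag{15}$$

A single hop has $m\le1$, which proves equation 4 in this case too.

For a burst, equations 2 and 4 imply

$$F(s\to s')\le e^{\beta eV}p(n')\,w_{ij}\gamma(-q)\le w_{ij}e^{-\beta(E-eV)}p(n').$$

For fixed $i$ and $j$, different initial configurations $n$ lead to different final configurations $n'$. The probabilities $p(n')$ thus sum to at most one, and equation 5 follows.

Finally, equation 15 reads $p(n)\le e^{-\beta(q-meV)}p(n')$, where $q$ is now the heat of the whole rearrangement. The same summation proves the last statement. ∎

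*Proof of Theorem 2.* Represent each configuration $n$ by its heights with $h_x=0$. On this finite ordered set $\nu_x\propto e^{-\beta G}$, and so $p=\nu_xu/\langle u\rangle$, where the brackets denote the $\nu_x$ average.

The burst rate $f$ of a configuration is $w_x\gamma(q_x)$ if the forward hop is possible and $q_x\ge E$, and zero otherwise. By equation 12 and the argument preceding it, $f$ is nondecreasing. By equation 13, $u$ is nonincreasing.

We use a theorem of Harris [12]. It concerns a Markov process on a finite partially ordered set that maps increasing functions to increasing functions and jumps only between comparable states. Such a process preserves the property that all increasing functions are positively correlated.

The cut branch meets these conditions, by the coupling above with $w_x=0$. A single configuration trivially has the property, and the distribution started from it converges to $\nu_x$. Hence $\langle fu\rangle\le\langle f\rangle\langle u\rangle$, which is the upper bound.

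For the lower bound, note that at most one hop across bond $x$ is possible in each configuration, and its rate is at most $w_x$. The generator on configurations is therefore $\mathcal L_{\rm cut}+w_x(Q-1)$, with $Q$ a stochastic matrix. The steady state obeys $p(w_x-\mathcal L_{\rm cut})=w_xpQ$, so that

$$p=w_x\int_0^\infty e^{-w_xt}\,pQP_t\,dt\ \ge\ \nu_x\,w_x\int_0^\infty e^{-w_xt}[1-\sigma(t)]\,dt\ \ge\ (1-w_x\tau_x)\,\nu_x .$$

Averaging $f$ completes the proof. ∎

*Proof of Theorem 3.* By Theorem 2 and dominated convergence, it suffices to average $\omega_x^{\rm cut}$. Put $\eta=\epsilon_{x+1}+eV$ and $\zeta=\epsilon_x-\eta$. Then $q_x=eV+\zeta+\psi_x$, with $|\psi_x|\le\Phi$.

Let $Z_{ab}$ be the partition sum of the cut branch at $(n_x,n_{x+1})=(a,b)$, with the terms $\epsilon_xn_x+\eta n_{x+1}$ left out of the energy. Let $\langle\cdot\rangle_{01}$ be the average at $(0,1)$. With $y=e^{-\beta\eta}Z_{01}/Z_{00}$,

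$$\omega_x^{\rm cut}(E)=w_x\,\big\langle e^{-\beta(\zeta+\psi_x)}\,\mathbb 1(q_x\ge E)\big\rangle_{01}\;\frac{y}{1+(1+c_1)y+c_2y^2},$$

where

$$c_1=e^{-\beta\zeta}\frac{Z_{10}}{Z_{01}},\qquad c_2=e^{-\beta(\zeta+U_0)},\qquad U_0=k_BT\ln\frac{Z_{01}^2}{Z_{00}Z_{11}}.$$

Comparing the partition sums term by term gives $Z_{10}/Z_{01}\le e^{\beta\Phi}$ and $|U_0-U_{x,x+1}|\le\Phi$. Only $\zeta\ge E-eV-\Phi$ contributes, and in this range $c_1,c_2\le\delta$.

The denominator therefore equals $(1+y)(1+c_2y)[1+O(\delta)]$, uniformly in $y$. Integrating the last factor over $\eta$ gives

$$k_BT\ln(1/c_2)\,[1+O(\delta)]=(\zeta+U_0)\,[1+O(\delta)] .$$

The remaining integral, over $\zeta\ge E-eV-\psi_x$, is elementary. It gives equation 7 with $U^*=k_BT+U_0-\langle\psi_x\rangle_{01}$. ∎

## V - A mechanism for bursts larger than $eV$

The assumption of frozen surroundings cannot be dropped. A real current-carrying network has disconnected pockets beside it, and the passing electrons can pump such a pocket. The construction below is an electronic flashing ratchet [13]. It uses only sequential hops, unlike the coherent two-electron processes invoked for over-bias light emission [14].

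Let the branch be a single site. Nearby, place a closed pocket holding one electron, whose sites are joined in a ring $a_0,b_1,a_1,\dots,b_M,a_M,a_0$. The $a$ sites are at distance $r_a$ from the branch site and the $b$ sites at distance $r_b>r_a$. Set

$$U=\frac{e^2}{\kappa}\left(\frac1{r_a}-\frac1{r_b}\right).$$

With the branch empty, give $a_l$ the level $l\Delta$ and $b_l$ the level $l\Delta+\Delta'$, where $\Delta,\Delta'>0$ and $\Delta+\Delta'<U$. Choose the level of the branch so that its addition energy is $-eV/2\pm U/2$, according to whether the pocket electron is on an $a$ or a $b$ site. Use Miller-Abrahams rates in the pocket and Fermi functions at the contacts.

**Theorem 4.** *The hop $a_M\to a_0$, with prefactor $w$, releases the heat $M\Delta$. If $eV>U$, its steady-state rate tends to a positive constant as $T\to0$. If $eV<\Delta$, its rate is at most $w\exp[-M(\Delta-eV)/k_BT]$.*

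*Proof.* For $eV>U$, both addition energies lie between the two chemical potentials. The branch site can then always be filled from the source, or emptied into the drain, with a release of heat.

When the branch site is full, the hop $a_{l-1}\to b_l$ releases $U-\Delta-\Delta'>0$. When it is empty, the hop $b_l\to a_l$ releases $\Delta'>0$. Together with $a_M\to a_0$, these heat-releasing hops lead from every configuration to every other. As $T\to0$ the rates therefore converge to those of an irreducible finite chain, and all steady-state probabilities have positive limits.

For the second statement, consider a self-avoiding loop containing $a_M\to a_0$. It changes the occupation of the branch at most once at each of the $2M+1$ pocket positions, so it transfers at most $M$ electrons. The cycle bound quoted in section I, followed by the summation that gave equation 5, proves the claim. ∎

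Since $M$ is arbitrary, bursts of any multiple of $eV$ are possible with the bare Coulomb interaction in a plane. Since $\Delta$ can be close to $U$, their onset is pinned to a Coulomb energy. The theorem shows that such pockets can exist. It does not say how common they are in a film.

## VI - Further results and discussion

To apply these results to the experiment we adopt two hypotheses from the picture of OO. The film is treated as a collection of branches, each at a local voltage $V$. A spike is taken to be triggered by a burst, here one above some energy $E$ that does not depend on the sample.

Let $\Omega$ be the sum of $w_{ij}$ over all directed bonds of the film. By Theorem 1, the probability of a burst within a time $t$ is at most $\Omega t\,e^{-\beta(E-eV)}$. Bursts are therefore exponentially unlikely below

$$eV_{\rm on}=E-k_BT\ln(\Omega t),\qquad J_C=\frac{V_{\rm on}}{L_CR_\square}.\tag{16}$$

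Where Theorem 3 applies, the mean number of bursts at the bottlenecks reaches one at a voltage of the same form. One need only replace $\Omega$ by the sum of the prefactors in equation 7. The comparison with equation 1 has four consequences.

1. **The threshold is not $2\pi\hbar\omega_0/e$.** Multiplying all rates by a constant changes no steady-state probability, so $\omega_0$ can enter the onset only through $\omega_0t$. Nor does the onset mark the saturation of a bottleneck. In the bottleneck limit $p\to\nu_x$, and the current is $e\Gamma_x(1-e^{-\beta eV})$, where $\Gamma_x$ is the forward hopping rate in $\nu_x$. The backward flow is thus negligible once $eV$ exceeds a few $k_BT$. At 4.11 K, $k_BT/e=0.35$ mV, far below the reported onset of 12-70 mV.

2. **The scaling $J_C\propto1/R_\square$ survives.** The hopping rates and the size of the sample enter $V_{\rm on}$ only logarithmically. Two decades in the rates shift it by 1.6 mV, and three decades in the number of branches shift it by 2.4 mV. Both shifts are well within the reported scatter.

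3. **The Arrhenius law needs no effective temperature.** In equation 7 the barrier is the burst energy and the temperature is that of the lattice. The exponential factor grows a hundredfold per 1.6 mV. OO observed such growth for a 3-4% increase in current. Taking $V$ proportional to the current gives $V\approx41$-$54$ mV, inside their range. This is only a consistency check, and the superlinear current-voltage curve would raise the estimate.

4. **A single-lane jam cannot deliver much more than $eV$.** A 1 mm² film with $L_C=1\,\mu$m has $10^6$ branches. Allow each of them $10^3$ directed bonds, all at the full attempt frequency $6\times10^{12}$ s⁻¹, and take $t=100$ s. Even then $k_BT\ln(\Omega t)<20$ meV. OO estimated the Coulomb energy of a jam as 50-100 meV. At their nominal 25 mV per branch, the probability that any hop releases 50 meV during the measurement is below $10^{-6}$. Such releases require branches with a larger local voltage, or a process outside Theorem 1, such as the pumping of section V.

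The theorems concern the electronic trigger only. We have not derived the cavitation energy, the spike shape or the distribution of local voltages. Treating the nodes as reservoirs at the lattice temperature is an assumption, which could be avoided by measuring samples shorter than $L_C$ between metallic contacts. Simultaneous many-electron hops, rates that decrease with the released heat, and long-range repulsion combined with overtaking are not covered.

In summary, the heuristic rate law for electronic traffic jams has been replaced by a sharp bound for the interacting many-body system, and by an exact formula at a bottleneck. In a single lane, as in any network with on-site interactions, a hop that releases more than $eV$ must pay for the excess by thermal activation. This fixes the form of the onset and accounts for its weak dependence on disorder and sample size. Coulomb interactions can produce larger bursts, but only through structures other than the single-lane jam.
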